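# The growth of one-term distributive homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki and Sikora conjectured that the ranks of the one-term homology of a finite shelf $X$ are eventually multiplied by exactly $|X|$ in each degree. Crans, Przytycki and Putyra proposed normalized and integral versions. We disprove all three conjectures and prove the law that replaces them. For every finite shelf, each group $\mathbb Z$ or $\mathbb Z/p^a$ either never occurs as a summand of the reduced homology, or occurs in degree $n$ with multiplicity $c|X|^n+O((|X|-1)^n)$, where $c>0$.

We also encode every finitely presented graded ring generated in degree one in the homology of a finite spindle. It follows that $c$ can be transcendental, that a single finite spindle can have torsion of every order, and that the existence of torsion is undecidable. Finally, we compute the homology completely when every right translation permutes its image. In that case the original conjecture holds.

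## 1. Introduction

A *shelf* is a nonempty set $X$ with an operation satisfying $(x\star y)\star z=(x\star z)\star(y\star z)$. It is a *spindle* if also $x\star x=x$. Its one-term distributive homology $H_n(X)$, introduced in [Pr], is the homology of $C_n=\mathbb ZX^{n+1}$ with differential
$$(x_0,\dots,x_n)\longmapsto\sum_{i=0}^n(-1)^i(x_0\star x_i,\dots,x_{i-1}\star x_i,x_{i+1},\dots,x_n).$$
Augmenting by $C_{-1}=\mathbb Z$ gives the reduced groups $\widetilde H_n(X)$, which equal $H_n(X)$ for $n>0$. For a spindle, the quotient by tuples with two equal adjacent entries gives the normalized homology $H^N_n(X)$.

Throughout, $X$ is finite, and
$$q=|X|,\qquad b_n=\operatorname{rk}\widetilde H_n(X),\qquad P_X(t)=\sum_{n\ge0}b_nt^n .$$

### Previous work

Three conjectures predict that finitely many homology groups determine the ranks, or the isomorphism types, of all the others.

* **Rank Growth** ([PS]; [CPP, Conjecture 5.8]): $b_{n+1}=qb_n$ for $n\ge q-2$.
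* **Normalized Rank Growth** ([CPP, Conjecture 5.9]): for a spindle, $\operatorname{rk}H^N_{n+1}=(q-1)\operatorname{rk}H^N_n$ for $n\ge q-1$.
* **Growth** ([CPP, Conjecture 5.11]): $H_{n+1}\cong H_n^{\oplus(q-1)}\oplus H_{n-1}^{\oplus q}$ for $n\ge q-2$.

Przytycki and Sikora [PS] based the first conjecture on computations for $q\le4$. They also computed the homology of the shelves $x\star y=g(y)$ and proved acyclicity criteria. Crans, Przytycki and Putyra [CPP] computed the homology of the family of $f$-spindles and found the predicted growth. They also showed that each finite abelian group is the torsion of $H_1$ of some spindle. Przytycki and Putyra [PP] expressed the homology of any spindle through its normalized homology. To my knowledge the three conjectures have remained open, and no growth law was known for general finite shelves.

For comparison, the two-term (rack) homology of a finite rack has exactly geometric Betti numbers and torsion at only finitely many primes [EG]. For a finite connected quandle, its torsion is annihilated by the order of the inner automorphism group [SF].

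### Results

**Theorem A.** *There are spindles $X_2$ and $X_3$, of orders $6$ and $8$, with*
$$P_{X_2}(t)=\frac{1+2t}{(1+t)(1-6t)},\qquad P_{X_3}(t)=\frac{1+5t+3t^2}{(1+t)^2(1-8t)}.$$
*The first violates the Rank Growth Conjecture, and the second violates all three conjectures. Each failure occurs in infinitely many degrees.*

The next theorem is the correct general statement. It covers both rank and torsion.

**Theorem B.** *Let $X$ be any finite shelf, and put $m=\max_y|X\star y|$. Let $C$ be $\mathbb Z$ or $\mathbb Z/p^a$, with $p$ prime and $a\ge1$. Then exactly one of the following holds.*

1. *$C$ is not a direct summand of any $\widetilde H_n(X)$.*
2. *We have $m<q$, and the multiplicity of $C$ in $\widetilde H_n(X)$ is $c\,q^n+O(m^n)$ for some real $c>0$.*

*In particular, either all $b_n$ vanish or $b_{n+1}/b_n\to q$.*

No exact recurrence can replace this asymptotic law, because of the following universality theorem.

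**Theorem C.** *Let $R=\bigoplus_jR_j$ be the quotient of $\mathbb Z\langle x_1,\dots,x_g\rangle$, with $g\geq1$ and $\deg x_i=1$, by $k$ homogeneous relations of degree $\ell+1\ge2$. Put $r=g^\ell$ and $s=g^{\ell+1}+k$. One can effectively construct a finite spindle $X$, of order $q>2g$, such that*
$$(1-qt)P_X(t)=(1+t)(1-gt)^2\sum_{j\ge0}\operatorname{rk}(R_{\ell+j})\,t^j+st-r,\tag{1}$$
$$\operatorname{Tors}\widetilde H_n(X)\cong\bigoplus_{j=0}^n(\operatorname{Tors}R_{\ell+j})^{\oplus f_{n-j}},\qquad\text{where }\ \sum_{i\ge0}f_it^i=\frac{(1-gt)^2}{1-qt}.\tag{2}$$

The requirement that the relations have equal degree is harmless. Multiplying relations of smaller degree by words on both sides, in all ways that give degree $\ell+1$, leaves $R_j$ unchanged for $j>\ell$.

**Corollary D.**

1. *There is a spindle of order $147$ for which $\lim b_n/147^n$ is transcendental. Its Betti numbers satisfy no nontrivial linear recurrence, even with polynomial coefficients.*
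2. *There is a finite spindle $X$ such that every finite abelian group is a direct summand of $H_n(X)$ for all sufficiently large $n$.*
3. *No algorithm decides, from its multiplication table, whether a finite spindle has torsion-free homology. No algorithm decides whether two finite spindles have the same Betti numbers.*

The last theorem gives a large class for which the original conjecture holds, integrally and with its stated threshold. Let $\rho_y$ be the right translation $x\mapsto x\star y$. Let $\mathcal P(X)$ be the poset, under inclusion, of the images of all nonempty products of right translations. The homology of a poset means that of its order complex.

**Theorem E.** *Suppose that $(X\star y)\star y=X\star y$ for every $y\in X$. Then*
$$\widetilde H_n(X)\cong\bigoplus_{i=0}^n\widetilde H_i(\mathcal P(X))^{\oplus q^{\,n-i}}.$$
*In particular, $\widetilde H_{n+1}(X)\cong\widetilde H_n(X)^{\oplus q}$ for $n\ge q-2$.*

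This formula also disproves the conjecture that associative shelves have torsion-free one-term homology [CMP, Conjecture 4.1].

## 2. Homology with coefficients

We write right translations and their products on the right of their arguments. Every such product $u$ is an endomorphism of $X$, so
$$\rho_x\,u=u\,\rho_{xu}.\tag{3}$$

Let $T=\bigoplus_nT_n$ be the free associative ring on $X$, graded by word length. Write $w\mapsto w\cdot y$ for the ring endomorphism extending $\rho_y$. Define
$$\partial_y(x_1\cdots x_n)=\sum_{i:\,x_i=y}(-1)^{i-1}(x_1\star y)\cdots(x_{i-1}\star y)\,x_{i+1}\cdots x_n .$$
Then
$$\partial_y(uv)=(\partial_yu)\,v+(-1)^{|u|}(u\cdot y)\,\partial_yv.\tag{4}$$

As in [PP], an *$X$-module* is an abelian group $N$ with additive maps $\nu\mapsto\nu\cdot x$ satisfying $(\nu\cdot x)\cdot y=(\nu\cdot y)\cdot(x\star y)$. Tensor products carry the diagonal action. Put
$$K(N)=N\otimes T,\qquad d(\nu\otimes w)=\sum_{y\in X}\nu\cdot y\otimes\partial_yw.$$
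By distributivity, $d$ commutes with the action of $X$. By (4), appending a letter $y$ to $\xi\in K(N)$ gives
$$d(\xi y)=(d\xi)y+(-1)^{|\xi|}\xi\cdot y.\tag{5}$$
These two facts give $d^2=0$ by induction on length.

The functor $K$ is exact. If $\mathbb Z$ denotes the module on which every $y$ acts as the identity, then
$$\widetilde H_n(X)=H_{n+1}K(\mathbb Z).$$

The first lemma generalizes the homotopy in [CPP, Proposition 5.12].

**Lemma 1.** *If the action map $N\otimes T_1\to N$ has an $X$-equivariant section $\sigma$, then $K(N)$ is acyclic. In particular, if $X$ is a spindle and $U\star X\subset U$, then $K(\mathbb ZU)$ is acyclic.*

*Proof.* Put $\eta(\nu\otimes w)=\sigma(\nu)w$. Then $\eta$ commutes with the action and with appending letters. By (5),
$$(d\eta+\eta d)(\xi y)=\big((d\eta+\eta d)\xi\big)y .$$
Since $d\eta+\eta d$ is the identity in degree $0$, it is the identity in every degree. For the last assertion take $\sigma(u)=u\otimes u$. ∎

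**Lemma 2.** *Let $a,b\in X$, possibly equal. Suppose that $\rho_b^{-1}(a)=\{a\}$ and $\rho_a^{-1}(b)=\{b\}$. Then $\partial_a\partial_b+\partial_b\partial_a=0$.*

*Proof.* Since $a\star b=a$, the maps $\rho_a$ and $\rho_b$ commute. The hypotheses then give $\partial_a(w\cdot b)=(\partial_aw)\cdot b$, and the same with $a,b$ exchanged. By (4), the operator $D=\partial_a\partial_b+\partial_b\partial_a$ therefore satisfies $D(wx)=D(w)x$ for every letter $x$. As $D(1)=0$, it vanishes. ∎

A *two-step module* is a module $N=N_0\oplus N_1$, with $N_0=\mathbb Z^r$ and $N_1=\mathbb Z^s$, such that $N_0\cdot y\subset N_1$ and $N_1\cdot y=0$ for all $y$. The differential of $K(N)$ then consists of maps $d_n\colon N_0\otimes T_n\to N_1\otimes T_{n-1}$.

**Lemma 3.** *For a two-step module put $\kappa(t)=\sum_n\operatorname{rk}(\ker d_n)t^n$. Then*
$$t\sum_n\operatorname{rk}H_nK(N)\,t^n=(1+t)\kappa(t)+\frac{st-r}{1-qt}.$$
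*If $d_n^*$ is the transpose of $d_n$, then $\operatorname{coker}d_n^*$ has the same rank as $\ker d_n$, and its torsion subgroup is isomorphic to that of $H_{n-1}K(N)$.*

*Proof.* We have $H_{n-1}K(N)=\ker d_{n-1}\oplus\operatorname{coker}d_n$, and the first summand is free. For $n\ge1$ the second has rank $sq^{n-1}-rq^n+\operatorname{rk}\ker d_n$. Summing gives the formula. The other assertions follow from the Smith normal form of $d_n$. ∎

## 3. Proof of Theorem A

For $k\ge1$ let $X_k=Y\sqcup\Omega$, where $Y=\{y_1,\dots,y_k\}$ and $\Omega=\{p,u_1,\dots,u_k,o\}$. Thus $q=2k+2$. Define
$$x\star z=z\quad(z\in\Omega),\qquad y_j\star y_i=y_j,\qquad p\star y_i=u_i,\qquad z\star y_i=o\quad(z\in\Omega\setminus\{p\}).$$
The operation is idempotent. To check distributivity, compare $(x\star x')\star x''$ with $(x\star x'')\star(x'\star x'')$. If $x'$ or $x''$ lies in $\Omega$, both equal $x'\star x''$. If $x',x''\in Y$, both equal $x$ when $x\in Y$, and both equal $o$ when $x\in\Omega$. So $X_k$ is a spindle.

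Let $N$ be the kernel of the augmentation $\mathbb Z\Omega\to\mathbb Z$. By Lemma 1, $K(\mathbb Z\Omega)$ is acyclic, so $\widetilde H_n(X_k)\cong H_nK(N)$. The module $N$ is two-step, with $N_0=\mathbb Z(p-o)$ and $N_1=\bigoplus_i\mathbb Z(u_i-o)$. Elements of $\Omega$ act on it as zero, and
$$d\big((p-o)\otimes w\big)=\sum_i(u_i-o)\otimes\partial_{y_i}w.$$

Put $L^j=\bigcap_{i\le j}\ker\partial_{y_i}$, with $L^0=T$. By Lemma 2 the operators $\partial_{y_i}$ anticommute and square to zero. By (4),
$$\partial_{y_i}(y_jw)+y_j\,\partial_{y_i}w=\delta_{ij}\,w .$$
Hence $\partial_{y_j}$ is a differential on $L^{j-1}$, and left multiplication by $y_j$ is a contracting homotopy for it. We obtain exact sequences
$$0\to L^j_n\to L^{j-1}_n\to L^j_{n-1}\to0 .$$
So the rank generating function of $L^k$ is $\kappa(t)=(1+t)^{-k}(1-qt)^{-1}$. Lemma 3 gives
$$P_{X_k}(t)=\frac{(1+t)^{1-k}+kt-1}{t\,(1-qt)}.$$
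For $k=2,3$ these are the stated series.

For $X_2$ we get $b_n=(8\cdot6^n-(-1)^n)/7$, that is, $1,7,41,247,\dots$. Thus $b_{n+1}-6b_n=(-1)^n$ for every $n$.

If Rank Growth or Growth holds for $X$ in all large degrees, then $(1+t)(1-qt)P_X(t)$ is a polynomial. The same is true for Normalized Rank Growth, as we now check. For a spindle, the decomposition of [PP], recalled in [CPP, Theorems 2.1 and 2.3], gives
$$\widetilde H_n\cong\widetilde H^N_n\oplus\bigoplus_{i+j=n-2}\widetilde H_i\otimes C^N_j,$$
where $C_j^N$ is free of rank $q(q-1)^j$. The series $P^N(t)$ of reduced normalized Betti numbers therefore satisfies
$$(1-(q-1)t)\,P^N(t)=(1+t)(1-qt)P_X(t).$$
Normalized Rank Growth makes the left side a polynomial. For $X_3$ the right side has a pole at $t=-1$, so all three conjectures fail in infinitely many degrees. ∎

## 4. Proof of Theorem B

In this section write $H_n=H_n(T,d)=\widetilde H_{n-1}(X)$, and let $\mu_n$ be the multiplicity of $C$ in $H_n$. The shift of degree does not affect the theorem.

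We first show that $\mu_n/q^n$ converges. To prove that the limit is positive, we then construct a large subring of $T$ and show that multiplication by it replicates the first occurrence of $C$.

### 4.1. Convergence

**Lemma 4.** *For $n\ge1$ we have $|\mu_{n+1}-q\mu_n|\le2q\,m^{n+1}$.*

*Proof.* Put $G_n=T_n/dT_{n+1}$. The exact sequence $0\to H_n\to G_n\to T_{n-1}\to G_{n-1}\to0$ gives
$$\operatorname{Tors}H_n=\operatorname{Tors}G_n,\qquad\operatorname{rk}H_n=\operatorname{rk}G_n+\operatorname{rk}G_{n-1}-q^{n-1}.\tag{6}$$
The subgroup $J=\sum_yT_{n+1}\cdot y$ is generated by at most $qm^{n+1}$ words. By (5),
$$dT_{n+2}+J=(dT_{n+1})T_1+J .$$
Thus $G_{n+1}$ and $G_n^{\oplus q}$ have a common quotient, obtained from each by killing at most $qm^{n+1}$ elements.

For a finitely generated abelian group $G$, let $\nu(G)$ be either its rank or one of the numbers $\nu_a(G)=\dim_{\mathbb F_p}p^{a-1}G/p^aG$. Killing one element of $G$ lowers $\nu$ by $0$ or $1$. For $\nu_a$, this holds because $p^{a-1}G$ is replaced by its quotient by a cyclic subgroup. Hence
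$$|\nu(G_{n+1})-q\,\nu(G_n)|\le qm^{n+1}.$$
The multiplicity of $\mathbb Z/p^a$ is $\nu_a-\nu_{a+1}$, so the lemma follows from (6). ∎

If $m<q$, summing the differences $\mu_{n+1}q^{-n-1}-\mu_nq^{-n}$ gives
$$\mu_n=cq^n+O(m^n)\quad\text{for some }c\ge0.\tag{7}$$

### 4.2. A large subring

Let $L=\bigcap_{y\in X}\ker\partial_y$. By (4) it is a graded subring of $T$. Each $L_k$ is a direct summand of $T_k$, since it is the kernel of a map to a free abelian group.

**Lemma 5.** *If some $H_n$ is nonzero, then $m<q$ and $\operatorname{rk}L_k\ge q^{k-2q}$ for all $k\ge2q$.*

*Proof.* Call $x$ *recurrent* if $x\rho_x^k=x$ for some $k\ge1$, and let $U$ be the set of recurrent elements. For $x\in U$ put $x_i=x\rho_x^i$, with indices modulo the period. As $\rho_x$ is an endomorphism,
$$x_i\star x_j=(x_{i-j}\star x_0)\rho_x^j=x_{i+1}.\tag{8}$$
So the sets $O=\{x_i\}$, which we call *orbits*, partition $U$. An endomorphism of $X$ maps each orbit onto an orbit, with fibres of equal size. In particular $U\star X\subset U$.

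*Case 1: some $\rho_y$ is bijective on $U$.* This includes the case $m=q$. We show that all $H_n$ vanish.

Choose an idempotent power $f=\rho_y^k$ with $k\geq1$, and put $z=yf$. Then $f$ fixes $U$ pointwise, so $U\subset Xf$. By (3), $f\rho_z=\rho_yf=f\rho_y$. Thus $\rho_z$ and $\rho_y$ agree on the $\rho_y$-invariant set $Xf$. It follows that $z\rho_z^k=z$, so $z\in U$, and that $\gamma=\rho_z|_U$ is a permutation.

Let $M$ be the finite monoid of self-maps of $U$ generated by the maps $\rho_x|_U$. Every right $\mathbb ZM$-module is an $X$-module, and $\gamma$ is a unit of $M$. For the free module $\mathbb ZM$, the formula
$$\sigma(u)=\gamma^{-1}u\otimes zu\qquad(u\in M)$$
defines an equivariant map. It is a section of the action map, because $\gamma^{-1}u\rho_{zu}=\gamma^{-1}\gamma u=u$ by (3). By Lemma 1, $K$ sends free $\mathbb ZM$-modules to acyclic complexes.

Any $\mathbb ZM$-module $N$ is a quotient of a free one, say with kernel $N'$, and then $H_nK(N)\cong H_{n-1}K(N')$. By induction on $n$, starting in degree $-1$, all these groups vanish. Taking $N=\mathbb Z$ contradicts the hypothesis of the lemma.

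*Case 2: no $\rho_y$ is bijective on $U$.* Then $m<q$. Write $[O]\in T_1$ for the sum of the elements of an orbit. By (4) and (8), $[O]^2\in L$.

For each $y$, the map that $\rho_y$ induces on the finite set of orbits is not surjective. So two distinct orbits $O_1,O_2$ have the same image $O$. Since $[O_i]\cdot y=(|O_i|/|O|)[O]$, the nonzero element
$$w_y=|O_2|^2[O_1]^2-|O_1|^2[O_2]^2\in L_2$$
satisfies $w_y\cdot y=0$.

Let $w\in L_{2q}$ be the product of all the $w_y$, in any order. Then $w\cdot y=0$ for every $y$, so (4) gives $wT\subset L$. As $T$ has no zero divisors, $w\neq0$ and $wT_{k-2q}$ has rank $q^{k-2q}$. ∎

### 4.3. Replication

**Lemma 6.** *If $j$ is the least index with $\mu_j>0$, then $\mu_{j+k}\ge\mu_j\operatorname{rk}L_k$ for all $k\ge0$.*

*Proof.* We use the quantum co-shuffle coproduct, which Lebed [Le] applied to distributive homology. We construct it directly.

Give $T\otimes T$ the total grading, the diagonal action and the differential $d'=d\otimes1$. Its homology in degree $n$ is $\bigoplus_iH_i\otimes T_{n-i}$. Make $T\otimes T$ a right module over the free ring $T$ by setting, for $x\in X$,
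$$(u\otimes v)\circ x=u\otimes vx+(-1)^{|v|}\,ux\otimes(v\cdot x).$$
Distributivity and (5) give, respectively,
$$(\xi\circ x)\cdot y=(\xi\cdot y)\circ(x\star y),\qquad d'(\xi\circ x)=(d'\xi)\circ x+(-1)^{|\xi|}\xi\cdot x .$$
By (4) and induction on the length of $w\in T$,
$$d'(\xi\circ w)=(d'\xi)\circ w+(-1)^{|\xi|}\sum_y(\xi\cdot y)\circ\partial_yw.\tag{9}$$
Taking $\xi=1\otimes1$ shows that $\Delta(w)=(1\otimes1)\circ w$ is a chain map $T\to T\otimes T$. For $v\in L$, the maps $\xi\mapsto\xi\circ v$ and $w\mapsto wv$ are chain maps, by (9) and (4).

Consider the composite
$$\psi\colon\ H_j\otimes L_k\longrightarrow H_{j+k}\longrightarrow H_j\otimes T_k,$$
where the first map is multiplication and the second is a component of $\Delta_*$. For $z\in H_j$ we have
$$\Delta_*z=z\otimes1+\Delta'z,\qquad\Delta'z\in B:=\bigoplus_{i<j}H_i\otimes T_{j-i}.$$
Moreover $\Delta_*(zv)=(\Delta_*z)\circ v$, and the component of $(z\otimes1)\circ v$ in $H_j\otimes T_k$ is $z\otimes v$. Hence $\psi=\iota+\psi'$, where $\iota$ is the split injection induced by $L_k\subset T_k$, and $\psi'$ factors through $B\otimes L_k$.

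Define an additive functor $\Phi$ by $\Phi(G)=G\otimes\mathbb Q$ if $C=\mathbb Z$, and by
$$\Phi(G)=\frac{G[p]\cap p^{a-1}G}{G[p]\cap p^aG}\qquad\text{if }C=\mathbb Z/p^a,$$
where $G[p]$ is the kernel of multiplication by $p$. The dimension of $\Phi(G)$ is the multiplicity of $C$ in $G$.

By the minimality of $j$, $\Phi(B\otimes L_k)=0$. So $\Phi(\psi)=\Phi(\iota)$ is injective. It factors through $\Phi(H_{j+k})$, which proves the inequality. ∎

Now suppose that $C$ occurs in some degree, and let $j$ be the least one. Lemma 5 gives $m<q$, so (7) holds. Lemmas 5 and 6 give $\mu_{j+k}\ge q^{k-2q}$ for $k\geq2q$. Hence $c\ge q^{-j-2q}>0$, and Theorem B is proved. ∎

## 5. Proof of Theorem C

We construct a spindle in which the operators $\partial_y$ generate two anticommuting free rings. These play the roles of left and right multiplication in $R$.

### Step 1. A linear presentation

Let $A=\{a_1,\dots,a_g\}$ and $B=\{b_1,\dots,b_g\}$ be disjoint alphabets, and put
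$$\Lambda=\mathbb Z\langle A\cup B\rangle/(ab+ba:a\in A,\ b\in B).$$
This ring has basis $\alpha\beta$, where $\alpha$ is a word in $A$ and $\beta$ is a word in $B$.

A graded bimodule over $\mathbb Z\langle x_1,\dots,x_g\rangle$ becomes a graded right $\Lambda$-module under the rules
$$u\,a_i=(-1)^{|u|}x_iu,\qquad u\,b_i=ux_i .$$
Free bimodules become free $\Lambda$-modules, and graded sub-bimodules are exactly the graded $\Lambda$-submodules.

Consider the bimodule $W$ with $W_j=R_{\ell+j}$ for $j\ge0$. It is generated by $r$ symbols $[w]$ of degree $0$, one for each word $w$ of length $\ell$. It has the following $s$ defining relations:

* $x[w]-[w']x'$, for each word $xw=w'x'$ of length $\ell+1$, where $x,x'$ are letters;
* $\sum c_{x,w}\,x[w]$, for each defining relation $\sum c_{x,w}\,xw$ of $R$.

Indeed, the free bimodule has as its basis the words with a marked factor of length $\ell$. The first relations slide the mark, so their quotient is the span of all words of length at least $\ell$. The second relations then generate the defining ideal of $R$.

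Number the generators $e_1,\dots,e_r$. As a $\Lambda$-module, $W$ is thus presented by $s$ relations of the form
$$\sum_{i=1}^r\ \sum_{y\in A\cup B}(M_y)_{ji}\;e_i\,y\qquad(1\le j\le s),\tag{10}$$
where each $M_y$ is an integer $s\times r$ matrix. Choose an integer $h\ge1$ that bounds the sum of the absolute values of the entries in every column of every $M_y$.

### Step 2. The spindle

Put $Y_A=A\sqcup\{a_0\}$, $Y_B=B\sqcup\{b_0\}$ and $Y=Y_A\sqcup Y_B$. Set $M_{a_0}=M_{b_0}=0$. On $Y$ define $y\star y'=y'$ if $y,y'$ lie in the same part, and $y\star y'=y$ otherwise. Every self-map of $Y$ that preserves each part is an endomorphism. The translations are such maps, so $Y$ is a spindle.

Let $\Gamma_1$ be the graph with two vertices, coloured $0$ and $1$, joined by edges $\varepsilon_0,\dots,\varepsilon_s$. Form $\Gamma$ by attaching, at the vertex of colour $0$, $r$ cycles of length $2h$ with alternately coloured vertices. Write $e(0),e(1)$ for the endpoints of an edge $e$ with colours $0,1$, and orient $e$ from $e(0)$ to $e(1)$. Then
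$$N:=H_1(\Gamma)=N_0\oplus N_1 .$$
Here $N_0=\mathbb Z^r$ has as its basis the alternating edge sums of the attached cycles, and $N_1=\mathbb Z^s$ has basis $\varepsilon_j-\varepsilon_0$.

A colour-preserving graph map $\Gamma\to\Gamma_1$ is just an arbitrary function from the edges of $\Gamma$ to $\{\varepsilon_0,\dots,\varepsilon_s\}$. Each attached cycle consists of $h$ pairs of consecutive edges. Each pair can be mapped so that it contributes $0$ or any $\pm(\varepsilon_j-\varepsilon_0)$. So for each $y\in Y$ we can choose a colour-preserving map $\varphi_y\colon\Gamma\to\Gamma_1\subset\Gamma$ that sends every $\varepsilon_j$ to $\varepsilon_0$ and induces $M_y\colon N_0\to N_1$. The composite of any two of these maps is the collapse of $\Gamma$ onto $\varepsilon_0$.

Let $E$ and $V$ be the edge and vertex sets of $\Gamma$, and put $X=Y\sqcup E\sqcup V$. Its order is
$$q=2g+s+5+r(4h-1).\tag{11}$$
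Extend the operation of $Y$ by the following rules:

* for $v\in V$, put $x\star v=v$;
* for $e\in E$, put $x\star e=e(i)$ if $x$ is a vertex of colour $i$, and $x\star e=e$ otherwise;
* for $y\in Y$ and $x\in E\cup V$, put $x\star y=\varphi_y(x)$.

This operation is idempotent. To check distributivity, let $\Theta=\{0,1,\bullet\}$ have the operation
$$i\star0=0,\qquad i\star1=1,\qquad i\star\bullet=i.\tag{12}$$
Let $\tau\colon X\to\Theta$ send each vertex to its colour and everything else to $\bullet$. For an edge $e$, let $\iota_e\colon\Theta\to X$ send $0,1,\bullet$ to $e(0),e(1),e$. Both maps are homomorphisms. Since $x\star e=\iota_e(\tau(x))$, each $\rho_e$ is an endomorphism. Each $\rho_v$ is constant with idempotent value, so it is also an endomorphism.

It remains to check $(x\star x')\star y=(x\star y)\star(x'\star y)$ for $y\in Y$.

* If $x'\in V$, both sides equal $\varphi_y(x')$.
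* If $x'\in E$, both sides equal $\iota_{\varphi_y(x')}(\tau(x))$.
* If $x'\in Y$ and $x\in E\cup V$, both sides are the image of $x$ under the collapse.
* If $x,x'\in Y$, this is distributivity in $Y$.

So $X$ is a spindle.

### Step 3. Reduction to a two-step module

The sets $V$ and $E\cup V$ are invariant under all right translations. The map $\mathbb Z[E\cup V]\to\mathbb ZV$ given by $e\mapsto e(1)-e(0)$ and $v\mapsto0$ commutes with each of the three kinds of translation. As $\Gamma$ is connected, we get an exact sequence of $X$-modules
$$0\to N\to\mathbb Z[E\cup V]/\mathbb ZV\to\mathbb ZV\to\mathbb Z\to0 .$$
By Lemma 1 and the exactness of $K$, both middle terms give acyclic complexes. Hence
$$\widetilde H_n(X)\cong H_{n-1}K(N).\tag{13}$$

A vertex acts on $N$ as zero. An edge $e'$ sends a cycle $\sum n_ee$ to $(\sum n_e)e'$. This is also zero, because $\sum n_e$ is the total coefficient of the vertices of colour $1$ in the boundary of the cycle. So $N$ is a two-step module, and the differential of $K(N)$ is
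$$\sum_{y\in A\cup B}M_y\otimes\partial_y.\tag{14}$$

### Step 4. Freeness

The graded dual $T^*$ is the tensor algebra on the group of functions $X\to\mathbb Z$. Write $\delta_y$ for the indicator function of $y$, and put $\psi^y(x)=\psi(x\star y)$. The transpose of $\partial_y$ is
$$\partial_y^*(\psi_1\cdots\psi_n)=\sum_{i=0}^n(-1)^i\,\psi_1^y\cdots\psi_i^y\;\delta_y\;\psi_{i+1}\cdots\psi_n.\tag{15}$$
Lemma 2 applies to every pair $a\in A$, $b\in B$. So the operators $\partial_y^*$, for $y\in A\cup B$, make $T^*$ a left $\Lambda$-module.

**Lemma 7.** *$T^*$ is a free graded $\Lambda$-module with $f_i$ generators in degree $i$.*

*Proof.* Use the following basis of the functions on $X$:

* the *$A$-letters* $\delta_a$, for $a\in A$;
* the *$B$-letters* $\delta_b$, for $b\in B$;
* the *neutral letters* $1_{Y_A}$, $1_{Y_B}$, and $\delta_z$ for $z\in E\cup V$.

Order the letters so that $A$-letters are largest and neutral letters are smallest. Order words of equal length lexicographically.

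The neutral letters span the functions that are constant on $Y_A$ and on $Y_B$. For $y\in A\cup B$, this span is preserved by $\psi\mapsto\psi^y$. For $a,a'\in A$ and $b\in B$, the function $\delta_{a'}^{\,a}$ is $1_{Y_A}$ or $0$, and $\delta_b^{\,a}=\delta_b$. The same holds with $A$ and $B$ exchanged. So (15) gives two facts.

* For any word $w$, the difference $\partial_a^*w-\delta_aw$ is a combination of words that do not begin with an $A$-letter.
* If $w$ does not begin with an $A$-letter, then $\partial_b^*w-\delta_bw$ is a combination of words that begin with a neutral letter.

Call a word $\gamma$ *basic* if it is empty, or begins with a neutral letter, or begins with a $B$-letter followed immediately by an $A$-letter. Let $\alpha\beta$ be a basis element of $\Lambda$, and identify each $y\in A\cup B$ with $\delta_y$. By the two facts, applying $\alpha\beta$ to a basic word $\gamma$ gives the concatenation $\alpha\beta\gamma$ plus a combination of smaller words.

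Every word has exactly one factorization $\alpha\beta\gamma$ with $\gamma$ basic. The factor $\alpha$ is the maximal initial run of $A$-letters. The factor $\beta$ is the next maximal run of $B$-letters, with its last letter omitted if an $A$-letter follows the run.

By unitriangularity, the basic words form a $\Lambda$-basis of $T^*$. The Hilbert series of $\Lambda$ and $T^*$ are $(1-gt)^{-2}$ and $(1-qt)^{-1}$. So there are $f_i$ basic words of length $i$. ∎

### Step 5. Conclusion

Comparing (10) with (14), the cokernel of the transposed differential
$$N_1^*\otimes T^*\to N_0^*\otimes T^*$$
is $W\otimes_\Lambda T^*$. By Lemma 7,
$$\operatorname{coker}d_n^*\cong\bigoplus_{j=0}^nR_{\ell+j}^{\oplus f_{n-j}}.$$
Lemma 3 and (13) now give (1) and (2). ∎

## 6. Proof of Corollary D

Using graded algebras to produce irrationality and undecidability in homology is an idea of Anick [An]. Note that $f_0=1$, $f_1=q-2g$, and $f_i=(q-g)^2q^{i-2}$ for $i\ge2$. These numbers are positive and tend to infinity.

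**(1)** Take
$$R=\mathbb Z\langle x,y\rangle\big/\big([x,[x,[x,y]]],\ [y,[y,[y,x]]]\big).$$
Here $g=2$, $\ell=3$, $r=8$ and $s=18$. Each column of each matrix in (10) has one entry $\pm1$ from a sliding relation. It has at most one other nonzero entry, of absolute value at most $3$. So we may take $h=4$, and (11) gives $q=147$.

By the Gabber–Kac theorem [Ka, Theorem 9.11], $R\otimes\mathbb Q$ is the enveloping algebra of the positive part of affine $\mathfrak{sl}_2$. That Lie algebra has dimension $2$ in each odd positive degree and dimension $1$ in each even positive degree. The Poincaré–Birkhoff–Witt theorem and Gauss's product formula give
$$\sum_j\operatorname{rk}(R_j)t^j=\prod_{n\ge1}\frac1{(1-t^{2n-1})^2(1-t^{2n})}=\frac1{\theta(t)},\qquad\theta(t)=\sum_{n\in\mathbb Z}(-t)^{n^2}.$$
By (1),
$$(1-147t)P_X(t)=\frac{(1+t)(1-2t)^2}{t^3}\left(\frac1{\theta(t)}-1-2t-4t^2\right)+18t-8 .$$
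The right side is holomorphic in the unit disc, and $\lim b_n/147^n$ is its value at $t=1/147$. The number $\sum_{n\in\mathbb Z}z^{n^2}$ is transcendental for every algebraic $z$ with $0<|z|<1$ [Be, DNNS]. Hence the limit is transcendental.

Suppose that $(b_n)$ satisfied a nontrivial linear recurrence with polynomial coefficients. Then $P_X$ would satisfy a linear differential equation with polynomial coefficients, so it would continue analytically across some arc of the unit circle. By the displayed formula, $\theta$ would continue across some smaller arc. This contradicts Fabry's gap theorem.

**(2)** Take the quadratic ring
$$R=\mathbb Z\langle x,y,z,\lambda,\omega\rangle\big/(xz-zx,\ \ yx-xy-xz,\ \ \lambda y,\ \ y\omega).$$
Fix $n\ge1$. Consider the set of words $\lambda w\omega$ in which $w$ consists of $n$ letters $x$ and one letter from $\{y,z\}$. Any product of a defining relation with words on both sides is supported either inside this set or outside it. So these words span a direct summand of $R_{n+2}$.

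This summand is generated by $\zeta=\lambda x^nz\omega$ and the elements $y_i=\lambda x^iyx^{n-i}\omega$ for $0\le i\le n$. Its defining relations are
$$y_i-y_{i+1}=\zeta\quad(0\le i<n),\qquad y_0=y_n=0 .$$
It is therefore $\mathbb Z/n$. The assertion follows from (2), because $f_i\to\infty$.

**(3)** Fix a finitely presented monoid $M$ with unsolvable word problem [Po], and let $u,v$ be words in its generators. Add new letters $z,\lambda,\omega$. To *pad* a pair of words means to append copies of $z$ to the shorter one until the lengths agree.

Let $R^0$ be the graded ring on all these letters, subject to the padded relations of $M$ and the relations making $z$ central. Let $(u',v')$ be the padding of $(u,v)$, and put
$$R'=R^0/(\lambda u'\omega-\lambda v'\omega),\qquad R''=R^0/(\lambda u'\omega+\lambda v'\omega).$$
The ring $R'$ is a monoid ring, so it is torsion-free. Also $R'\otimes\mathbb F_2=R''\otimes\mathbb F_2$. Equalize the degrees of the relations and apply Theorem C to both rings, with the same $g,\ell,k,h$. This produces spindles $X',X''$ of the same order.

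*Suppose $u\ne v$ in $M$.* For a word $w$, let $n(w)$ count its factors $\lambda w_0\omega$ such that $w_0$ contains neither $\lambda$ nor $\omega$ and represents $u$ in $M$ after deleting the letters $z$. The relations of $R^0$ preserve $n(w)$. Replacing a factor $\lambda u'\omega$ by $\lambda v'\omega$ lowers it by exactly one.

So $w\mapsto(-1)^{n(w)}w$ induces an isomorphism of graded abelian groups $R'\cong R''$. Hence $X''$ has torsion-free homology and the same Betti numbers as $X'$.

*Suppose $u=v$ in $M$.* A derivation of this equality can be carried out in $R^0$ once enough copies of $z$ are available. So $\lambda u'\omega z^n=\lambda v'\omega z^n$ in $R^0$ for all large $n$. In $R''$ this element is killed by $2$. It is nonzero, as the homomorphism $R''\to\mathbb F_2$ sending every generator to $1$ shows.

Thus $R''_j$ has $2$-torsion for all large $j$. Comparing dimensions modulo $2$ gives $\operatorname{rk}R''_j<\operatorname{rk}R'_j$ for these $j$. By (1) and (2), $X''$ has torsion and $P_{X''}\ne P_{X'}$.

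An algorithm for either problem would therefore solve the word problem in $M$. ∎

## 7. Proof of Theorem E

Order complexes were used to compute homological invariants of semigroup algebras by Margolis, Saliola and Steinberg [MSS] and by Steinberg [St]. Lemma 1 lets us apply this idea to shelves.

Let $S$ be the semigroup generated by the translations. By (3), $Su\subset uS$ for every $u\in S$. For an idempotent $f\in S$ this gives $uf=fuf$. So $u\mapsto uf$ is a homomorphism onto the monoid $Sf$, whose identity is $f$.

*Every element of $S$ permutes its image.* For $u\in S$, this property is equivalent to $u^{k+1}=u$ for some $k\ge1$. The generators have it by hypothesis. Suppose that $u$ and $v$ have it, and let $f$ be the idempotent power of $v$. Then $v$ is a unit of $Sf$, say with inverse $v'$, and $(uf)^{k+1}=uf$. The element $w=uv=(uf)v$ satisfies
$$w\cdot v'(uf)^{2k-1}\cdot w=w .$$
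Thus $w\in wSw\subset w^2S$. So $|Xw|\le|Xw^2|$, and $w$ permutes its image.

*Reduction to a projective resolution.* Let $I=\mathbb ZS$, and let $\mathcal A=\mathbb Z\oplus I$ be the ring obtained by adjoining a unit. Put $\pi=\prod_f(1-f)$, the product over all idempotents of $S$ in any order.

For an idempotent $f$, the map $a\mapsto af$ is multiplicative and kills $1-f$, so $\pi f=0$. Every $u\in S$ satisfies $u=fu$ for its idempotent power $f$, so $\pi I=0$. Hence $1-\pi\in I$ is a left identity of $I$, and $I=(1-\pi)\mathcal A$ is a projective right $\mathcal A$-module.

The action map $I\otimes T_1\to I$ is $\mathcal A$-linear, and it is surjective because $S=S^2$. It therefore splits, and $K(I)$ is acyclic by Lemma 1. Consequently
$$K(\mathcal A)\longrightarrow K(\mathcal A/I)=(\mathcal A/I)\otimes T$$
is a quasi-isomorphism of complexes of left $\mathcal A$-modules. The source is a nonnegatively graded complex of free modules, and the target has zero differential.

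Let $Q$ be any projective resolution of the left module $\mathcal A/I$. Then $K(\mathcal A)$ is homotopy equivalent over $\mathcal A$ to $Q\otimes T$, where $T$ has zero differential. Hence
$$K(\mathbb Z)=\mathbb Z\otimes_{\mathcal A}K(\mathcal A)\simeq(\mathbb Z\otimes_{\mathcal A}Q)\otimes T.\tag{16}$$

*The resolution.* For $U\in\mathcal P(X)$, let $I_U$ be the span of those $u\in S$ with $Xu\subset U$. We have $U=Xf$ for some idempotent $f\in S$, so $I_U=\mathcal Af$ is a projective left module. Put
$$Q_0=\mathcal A,\qquad Q_{i+1}=\bigoplus_{U_0\subsetneq\dots\subsetneq U_i}I_{U_0},$$
with the simplicial differential formed from the inclusions of these left ideals.

As a complex of abelian groups, $Q$ splits according to the basis $\{1\}\sqcup S$ of $\mathcal A$. The summand of $1$ is $\mathbb Z$ in degree $0$. The summand of $u\in S$ is the shifted augmented chain complex of the poset $\{U:U\supset Xu\}$. This poset has a least element, so that summand is acyclic. Thus $Q$ resolves $\mathcal A/I$.

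The augmentation identifies each $\mathbb Z\otimes_{\mathcal A}I_U$ with $\mathbb Z$, compatibly with the inclusions. So $\mathbb Z\otimes_{\mathcal A}Q$ is the augmented chain complex of $\mathcal P(X)$, shifted up by one. Now (16) gives the formula of Theorem E, and therefore
$$\widetilde H_{n+1}(X)\cong\widetilde H_n(X)^{\oplus q}\oplus\widetilde H_{n+1}(\mathcal P(X)).$$
If $X\in\mathcal P(X)$, the poset is contractible. Otherwise its members have between $1$ and $q-1$ elements, so its dimension is at most $q-2$. In both cases the last summand vanishes for $n\ge q-2$. ∎

**Corollary 8.** *For every nonempty finite simplicial complex $\Sigma$ there is a finite associative spindle $X$ with*
$$\widetilde H_n(X)\cong\bigoplus_{i=0}^n\widetilde H_i(\Sigma)^{\oplus q^{n-i}}.$$
*Taking $\Sigma$ to be a triangulation of $\mathbb{RP}^2$ disproves [CMP, Conjecture 4.1].*

*Proof.* The operation (12) makes $\Theta$ an associative spindle. Let $\Sigma$ have $k$ vertices, and identify $\Theta^k$ with the set of nonempty faces of the cube $[0,1]^k$, where $\bullet$ marks a free coordinate. The product $x\star y$ is a face of $y$, and it equals $x$ when $x$ is a face of $y$.

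So the faces of any subcomplex of the cube form an associative spindle $X$. It satisfies $(x\star y)\star y=x\star y$, and $\mathcal P(X)$ is its face poset.

Now take the faces that are $1$ on $\sigma$, $\bullet$ on $\sigma'\setminus\sigma$ and $0$ elsewhere, for $\emptyset\ne\sigma\subset\sigma'\in\Sigma$. They form the standard cubical subdivision of $\Sigma$. Apply Theorem E. ∎
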